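# Finite models and exact complexity for first-order fundamental logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holliday proved that first-order fundamental logic is complete for reflexive pseudosymmetric frames. We prove that it is complete for *finite* such frames with *finite* domains, even when function symbols are added, and we show that our size bounds are essentially optimal. We also determine the complexity of provability, for which the best known upper bound was double-exponential time. Provability is PSPACE-complete in Holliday's language, EXPTIME-complete from finitely many axioms, and NEXPTIME-complete with function symbols. All results also hold for first-order orthologic.

## 1. Introduction

Fundamental logic F has only the Fitch-style introduction and elimination rules for ∧, ∨, ¬, ∀, ∃. Adding double negation elimination gives orthologic O. Here both are first-order logics without equality. A language is *relational* if it has no function symbols or constants.

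### Previous results

- Holliday [H, Theorems 4.27 and 5.3] proved that F, in a relational language, is sound and complete for reflexive pseudosymmetric frames. His countermodel is built from the whole Lindenbaum algebra and has an infinite domain.
- Aguilera and Bydžovský [AB] proved that propositional F is decidable in polynomial time, and that first-order F and O are decidable in double-exponential time.
- Goldblatt [Go] proved the finite model property for propositional O. Guilloud and Kunčak [GK] proved that O with quantifier-free, effectively propositional axioms is decidable and subsumes Datalog.
- The negation-free fragment is essentially first-order additive linear logic, which is NP-complete (Heijltjes and Hughes [HH]).

Other recent work on F concerns frame definability [Ma], extensions [AM] and modal translations [HM]. To my knowledge, neither the finite model property nor the exact complexity was known for first-order F or O.

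### New results

An *entailment* is a pair of formulas, written φ ⇒ ψ. We allow a finite set T of entailments as extra axioms. A *countermodel* is a model of T in which φ ⇒ ψ fails. It has a set of *states* and a domain of *individuals* (see §2).

The *size* n is the number of symbol occurrences in φ, ψ and T. The *width* w is the largest number of free variables in any of their subformulas. Write $\exp_3(m)=2^{2^{2^m}}$ and $0^0=1$. Each theorem holds for both F and O.

**Theorem A (finite completeness).** Suppose φ ⇒ ψ is not provable from T.

1. If the language is relational, there is a countermodel with $\max(1,2w)$ individuals and at most $n(2w)^w+1$ states. In the propositional case, n+1 states suffice.
2. If T = ∅ and the language is arbitrary, there is a countermodel with at most $\exp_3(O(n^2))$ individuals and states.

The frames are reflexive and strongly pseudosymmetric. For O they are symmetric.

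**Theorem B (sharpness).** In parts 1–3, T = ∅.

1. For each w ≥ 1, some unprovable relational entailment of width w has no countermodel with fewer than 2w individuals.
2. There are unprovable relational entailments of width w and size $O(w^3)$ whose countermodels all have at least $w^{(1-o(1))w}$ states. For these, Theorem A gives $w^{(1+o(1))w}$.
3. There are unprovable entailments of size O(m), with a single binary function symbol, whose countermodels all have more than $\exp_3(m)$ individuals.
4. If both axioms and function symbols are allowed, finite completeness fails.

**Theorem C (complexity).** Provability has the following complexity.

| | T = ∅ | T part of the input |
|---|---|---|
| relational | PSPACE-complete | EXPTIME-complete |
| with function symbols | NEXPTIME-complete | undecidable |

For relational inputs of bounded width, provability from T is decidable in polynomial time.

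The lower bounds in the right-hand column come from the Horn-clause simulation already used in [GK]. They are included to complete the table.

The proofs rest on a sequent calculus that can be set up over any domain D and that yields countermodels with domain D (§3). Without axioms, derivability in this calculus is expressed by one positive sentence about D (§5). Conversely, the logic can encode iterated positive definitions in linear size, which gives the main lower bounds (§6).

## 2. Logic and semantics

We identify formulas that differ only by renaming bound variables, and substitution avoids capture. Provability from T in F is the least reflexive and transitive relation ⊢ with the following properties:

- φ∧ψ is a greatest lower bound of φ and ψ, and φ∨ψ is a least upper bound.
- φ ⊢ ¬¬φ and φ∧¬φ ⊢ ψ. If φ ⊢ ψ, then ¬ψ ⊢ ¬φ.
- ∀vφ ⊢ φ[t/v] and φ[t/v] ⊢ ∃vφ.
- If v is not free in ψ, then ψ ⊢ φ implies ψ ⊢ ∀vφ, and φ ⊢ ψ implies ∃vφ ⊢ ψ.
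- α ⊢ β whenever α ⇒ β results from a member of T by substituting terms for free variables.

For O, add ¬¬φ ⊢ φ. With T = ∅, this is the binary presentation of Holliday's system [H, Definition 2.1 and §5].

Fix a sentence γ₀ and put ⊥ = γ₀∧¬γ₀ and ⊤ = ¬⊥. The rules give ⊥ ⊢ φ ⊢ ⊤ and ¬⊤ ⊢ ⊥. They also give that φ ⊢ ¬ψ iff ψ ⊢ ¬φ.

A *frame* is a nonempty set X with a binary relation ◁, read "is open to". For A ⊆ X, put

$$c(A)=\{y:\forall x\lhd y\ \exists z\in A\ (x\lhd z)\},\qquad \neg A=\{y:\forall x\lhd y\ (x\notin A)\}.$$

The map c is a closure operator, and its fixpoints are called *propositions*.

A frame is *pseudosymmetric* if, whenever y ◁ x, there is z ◁ y such that every state open to z is open to x. It is *strongly pseudosymmetric* if z can be chosen so that exactly the same states are open to z and to x. An *F-frame* is reflexive and pseudosymmetric. An *O-frame* is reflexive and symmetric, and hence is an F-frame.

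We use the following facts [H, §4.1]. The propositions of an F-frame form a complete lattice with bottom ∅ and top X. Meets are intersections, and joins are closures of unions. On this lattice ¬ is an antitone operation with A∩¬A = ∅ and A ⊆ ¬¬A. In an O-frame, c = ¬¬.

A *model* consists of a frame for the logic, a domain D, and a proposition $V(P,\bar d)$ for each predicate P and tuple $\bar d$ from D. The domain is an *algebra*, that is, a nonempty set with interpretations of the function symbols.

A *D-sentence* χ[g] results from a formula χ by replacing its free variables with names of elements of D, according to an assignment g. Its value ⟦χ[g]⟧ is a proposition. Atoms are evaluated using D and V, connectives by the operations above, and ∀ and ∃ by meets and joins over D. An entailment α ⇒ β *holds* if ⟦α[g]⟧ ⊆ ⟦β[g]⟧ for every g.

The facts above give soundness: whatever is provable from T holds in every model of T. Models with one state are just classical structures.

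## 3. A calculus over an arbitrary domain

Fix the logic, T, φ, ψ and an algebra D. A *signed sentence* is $\chi^L$ or $\chi^R$, where χ is a D-sentence. Each non-atomic signed sentence has *components* and a *type*:

| signed sentence | components | type if s = L | type if s = R |
|---|---|---|---|
| $(\chi_1\wedge\chi_2)^s$ | $\chi_1^s,\ \chi_2^s$ | some | all |
| $(\chi_1\vee\chi_2)^s$ | $\chi_1^s,\ \chi_2^s$ | all | some |
| $(\forall v\chi)^s$ | $\chi[d/v]^s$ for d ∈ D | some | all |
| $(\exists v\chi)^s$ | $\chi[d/v]^s$ for d ∈ D | all | some |
| $(\neg\chi)^s$ | χ with the opposite sign | some | some |

A *sequent* is a multiset of at most two signed sentences. For F we also require that at most one member has sign R. A sequent is *short* if it has at most one member. The letters Γ and Δ denote short sequents.

The calculus G(D) has the following rules. A rule applies only when its premises and conclusion are sequents.

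- **(Id)** Infer $P(\bar s)^L,P(\bar t)^R$ if $\bar s$ and $\bar t$ have the same values in D.
- **(W)** From Γ infer Γ,σ.
- **(C)** From σ,σ infer σ.
- **(Some)** If σ has type *some*, infer Γ,σ from Γ,σ′ for one component σ′ of σ.
- **(All)** If σ has type *all*, infer Γ,σ from the sequents Γ,σ′ for all components σ′ of σ.
- **(T)** If α ⇒ β belongs to T, infer Γ,Δ from $\Gamma,\alpha[g]^R$ and $\beta[g]^L,\Delta$.

Derivations are well-founded trees, possibly infinitely branching.

Two-formula sequents are due to Schulte Mönting [SM], and the restriction for F to [AB]. The signed notation and the restriction of cuts to axioms follow [GK]. The next proof combines Holliday's frame construction [H, Theorem 4.24] with the method of semantic cut elimination (see [Ok]).

**Lemma 1.** Suppose $\varphi[g]^L,\psi[g]^R$ is not derivable in G(D). Then φ ⇒ ψ has a countermodel with domain D whose frame is reflexive and strongly pseudosymmetric, and symmetric in the case of O. If D is finite, the countermodel has at most $n|D|^w+1$ states.

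*Proof.* Let Σ be the least set that is closed under components and contains $\varphi[g]^L$, $\psi[g]^R$, and all $\alpha[g']^R$ and $\beta[g']^L$ with α ⇒ β in T. Each member of Σ is an instance of a subformula occurrence, with a sign determined by that occurrence. Hence $|\Sigma|\le n|D|^w$ when D is finite.

**The frame.** Let X be the set of underivable short sequents over Σ. By (W), X contains ∅ and $\varphi[g]^L$. For y ∈ X, define y° as follows. In the case of O, y° = y. In the case of F, y° is y with any member of sign R deleted. Thus Γ,y° is always a sequent. Put

$$x\lhd y\quad\text{iff}\quad x,y^\circ\text{ is underivable.}$$

This relation is reflexive, because x,x° is either x or yields x by (C). For O it is symmetric.

For strong pseudosymmetry, suppose y ◁ x and take z = x° ∈ X. The sequent z,y° is contained in y,x°, so z ◁ y by (W). Since z° = x°, the same states are open to z and to x.

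Rule (W) also gives two facts that we use repeatedly.

- If σ ∈ Σ, y ∈ X and σ,y° is underivable, then σ ∈ X and σ ◁ y.
- If $\chi^L\in\Sigma$, x ∈ X and $x,\chi^L$ is underivable, then $\chi^L\in X$ and $x\lhd\chi^L$.

For σ ∈ Σ, let Y(σ) = {y ∈ X : σ,y° is derivable}. This is a proposition. Indeed, if y ∉ Y(σ), then σ is a state that is open to y and to no member of Y(σ).

**The valuation.** Let $V(P,\bar d)$ be the closure of the set of states $P(\bar s)^L$ such that $\bar s$ has value $\bar d$. We prove the following by simultaneous induction on χ.

(i) If $\chi^L\in X$, then $\chi^L\in$ ⟦χ⟧.

(ii) If $\chi^R\in\Sigma$, then ⟦χ⟧ ⊆ $Y(\chi^R)$.

*Atoms.* Claim (i) is immediate. By (Id), the states generating ⟦χ⟧ lie in the proposition $Y(\chi^R)$, which gives (ii).

*Conjunctions and universal sentences.* Write ⟦χ⟧ = ⋂ᵢ⟦χᵢ⟧, where the χᵢ are the conjuncts or instances. For (i), fix i and let $x\lhd\chi^L$. By (Some), $x,\chi_i^L$ is underivable. So x is open to the state $\chi_i^L$, which lies in ⟦χᵢ⟧. Hence $\chi^L\in$ c(⟦χᵢ⟧) = ⟦χᵢ⟧. Claim (ii) follows from the induction hypothesis and (All).

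*Disjunctions and existential sentences.* Write ⟦χ⟧ = c(⋃ᵢ⟦χᵢ⟧). For (i), let $x\lhd\chi^L$. By (All), some $x,\chi_i^L$ is underivable, so x is open to $\chi_i^L\in$ ⟦χᵢ⟧. Hence $\chi^L\in$ ⟦χ⟧. For (ii), the induction hypothesis and (Some) give ⟦χᵢ⟧ ⊆ $Y(\chi_i^R)\subseteq Y(\chi^R)$ for every i. The last set is a proposition, so it contains ⟦χ⟧.

*Negations χ = ¬θ.* For (i), let $x\lhd\chi^L$ and suppose x ∈ ⟦θ⟧. By (ii) for θ, the sequent $\theta^R,x^\circ$ is derivable. Then so is $\chi^L,x^\circ$, and so is $x,\chi^L$, using (W) if necessary. This is a contradiction, so $\chi^L\in$ ¬⟦θ⟧.

For (ii), let y ∈ ¬⟦θ⟧. If $\theta^L,y^\circ$ were underivable, then $\theta^L$ would be a state that is open to y and lies in ⟦θ⟧. So this sequent is derivable, and (Some) gives $y\in Y(\chi^R)$.

**The axioms hold.** Let α ⇒ β be in T, let y ∈ ⟦α[g′]⟧, and let x ◁ y. By (ii), $y^\circ,\alpha[g']^R$ is derivable. Since x,y° is underivable, rule (T) shows that $\beta[g']^L,x$ is underivable. By (i), x is therefore open to a member of ⟦β[g′]⟧. As x was arbitrary, y ∈ ⟦β[g′]⟧.

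Finally, the state $\varphi[g]^L$ lies in ⟦φ[g]⟧ by (i). By hypothesis it is not in $Y(\psi[g]^R)$, so by (ii) it is not in ⟦ψ[g]⟧. ∎

## 4. Small domains for relational languages

**Lemma 2.** Suppose that either

(a) D is the algebra Tm of all terms, or

(b) the language is relational and D is a set of $\max(1,2w)$ variables containing the free variables of φ and ψ.

Let g send each free variable of φ and ψ to itself. If $\varphi[g]^L,\psi[g]^R$ is derivable in G(D), then φ ⊢ ψ.

*Proof.* In both cases we can read D-sentences as formulas. Define formulas $a_\Gamma$ and $s_\Gamma$ by

$$(a_\Gamma,s_\Gamma)=(\top,\bot),\quad(\gamma,\neg\gamma),\quad(\neg\gamma,\gamma)\qquad\text{for }\Gamma=\emptyset,\ \gamma^L,\ \gamma^R\text{ respectively.}$$

We always have $a_\Gamma\vdash\neg s_\Gamma$. If $\Gamma,\chi^R$ is a sequent, we also have $\neg a_\Gamma\vdash s_\Gamma$, since the case $\Gamma=\gamma^R$ then occurs only in O.

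Call $\Gamma,\chi^R$ *correct* if $a_\Gamma\vdash\chi$. Call $\Gamma,\chi^L$ correct if $\chi\vdash s_\Gamma$. Call ∅ correct if ⊤ ⊢ ⊥. By contraposition, correctness of a two-member sequent does not depend on which member is singled out. We show that every rule application in the given derivation preserves correctness.

*(Id)* is reflexivity.

*(W).* If Γ is correct, then $a_\Gamma\vdash\bot$ and $\top\vdash s_\Gamma$. So every sequent Γ,σ is correct.

*(C).* If χ ⊢ ¬χ, then χ ⊢ ⊥. In O, if ¬χ ⊢ χ, then ¬χ ⊢ ⊥, so ⊤ ⊢ ¬¬χ ⊢ χ.

*Negation.* If $\chi\vdash s_\Gamma$, then $a_\Gamma\vdash\neg s_\Gamma\vdash\neg\chi$. If $\Gamma,\chi^R$ is a correct sequent, then $\neg\chi\vdash\neg a_\Gamma\vdash s_\Gamma$.

*The rules for ∧ and ∨, and (Some) for quantifiers,* follow directly from the definition of ⊢.

*(All) for quantifiers.* Consider the conclusion $\Gamma,(\forall v\chi)^R$. If v is not free in χ, then χ ⊢ ∀vχ and we are done. Otherwise, some variable u ∈ D is free in neither Γ nor ∀vχ. This is clear in case (a). In case (b), every sentence in the derivation is an instance of a subformula of the input. So Γ has at most w free variables and ∀vχ has at most w−1, while |D| = 2w.

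The premise for u gives $a_\Gamma\vdash\chi[u/v]$, and hence $a_\Gamma\vdash\forall v\chi$. The conclusion $\Gamma,(\exists v\chi)^L$ is treated dually.

*(T).* The premises give $a_\Gamma\vdash s_\Delta$.

- If $\Delta=\delta^R$, this says that Γ,Δ is correct.
- If $\Delta=\delta^L$, then $\delta\vdash\neg a_\Gamma\vdash s_\Gamma$, as required.
- If Δ = ∅, then $a_\Gamma\vdash\bot$ and $\top\vdash\neg a_\Gamma\vdash s_\Gamma$, so Γ is correct. ∎

**Proof of Theorem A(1).** Together φ and ψ have at most 2w free variables, so a set D as in Lemma 2(b) exists. If φ ⊬ ψ, the sequent $\varphi[g]^L,\psi[g]^R$ is underivable. Apply Lemma 1. ∎

For this D, Lemmas 1 and 2 and soundness show that φ ⊢ ψ iff $\varphi[g]^L,\psi[g]^R$ is derivable. A derivation of this sequent uses only sequents over Σ, of which there are at most $(|\Sigma|+1)^2$. Closing under the rules therefore decides provability in time polynomial in $n(2w)^w$. This proves the **EXPTIME upper bound** and the **bounded-width assertion** in Theorem C.

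## 5. Bounded height and function symbols

In this section T = ∅. Put h = 2n(n+1).

**Lemma 3.** For any D, if $\varphi[g]^L,\psi[g]^R$ is derivable in G(D), then it has a derivation with at most h sequents on each branch.

*Proof.* For each derivable sequent, choose a last rule whose premises enter the inductive definition of derivability at earlier ordinal stages. These choices give a derivation in which no sequent repeats on a branch. The empty sequent does not occur, since no rule has it as conclusion.

Let the *rank* of a signed sentence be its number of subformula occurrences. Ranks lie between 1 and n, and passing to a component lowers the rank.

Follow a branch upward. Above a singleton σ, every signed sentence is σ or has smaller rank. Since the singleton σ does not repeat, the next singleton has smaller rank. So the branch has at most n singletons.

A step between two two-member sequents is an instance of (Some) or (All), and it lowers the total rank. So each of the at most n+1 runs of two-member sequents has length at most 2n−1. The branch has length at most n+(n+1)(2n−1) < h. ∎

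In the relational case, take D as in Lemma 2(b). An alternating machine guesses a last rule and universally chooses a premise, for at most h rounds. It runs in polynomial time, which proves the **PSPACE upper bound**.

A *positive formula* is a classical formula built from equations, *true* and *false* using ∧, ∨, ∀, ∃. A positive sentence is *valid* if it is true in every algebra.

**Lemma 4.** In time $2^{O(n^2)}$ one can construct a positive sentence Φ such that φ ⊢ ψ iff Φ is valid. If Φ fails in D, then φ ⇒ ψ has a countermodel with domain D as in Lemma 1.

*Proof.* Let Θ range over sequents of signed *formulas*, with free variables allowed. Put Φ₀(Θ) = *false*. Let $\Phi_{k+1}(\Theta)$ be the disjunction of the formulas below, taken over all ways of writing Θ in the indicated form. Omit any disjunct that would involve a non-sequent.

- If $\Theta=P(\bar s)^L,P(\bar t)^R$: the formula $\bigwedge_i s_i=t_i$.
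- If Θ = Γ,σ: the formula $\Phi_k(\Gamma)$.
- If Θ = σ: the formula $\Phi_k(\sigma,\sigma)$.
- If Θ = Γ,σ and the main symbol of σ is a connective: the disjunction (for type *some*) or conjunction (for type *all*) of $\Phi_k(\Gamma,\sigma')$ over the components σ′.
- If Θ = Γ,σ and σ is $(\forall v\chi)^s$ or $(\exists v\chi)^s$: the formula $\Phi_k(\Gamma,\chi[u/v]^s)$ with u fresh, prefixed by ∃u (for type *some*) or ∀u (for type *all*).

These clauses list the possible last rules. By induction on k, for every D and g, the formula $\Phi_k(\Theta)$ holds in D under g iff Θ[g] has a derivation in G(D) with at most k sequents on each branch.

Let Φ be the universal closure of $\Phi_h(\varphi^L,\psi^R)$. Each step makes at most six recursive calls and substitutes only variables. This gives the time bound.

If Φ is valid, then it holds in Tm, and Lemma 2(a) gives φ ⊢ ψ. If Φ fails in D, then by Lemma 3 some $\varphi[g]^L,\psi[g]^R$ is underivable in G(D). Lemma 1 then gives a countermodel, and φ ⊬ ψ by soundness. ∎

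It remains to refute invalid positive sentences in finite algebras. Hobby [Hb] proved that non-unifiable terms can be kept unequal in a finite algebra; see also Bova and Mogavero [BM]. We need a size bound, so we include a short proof. The use of affine operations over $\mathbb F_2$ comes from [BHS, Hb].

**Lemma 5.** Suppose the system $s_1=t_1,\dots,s_m=t_m$ is not unifiable and has ℓ subterm occurrences. Then it has no solution in some algebra with at most $2^\ell$ elements.

*Proof.* A *path* is a word in letters (f,i), where f is a function symbol and i is one of its argument places. Each subterm occurrence in a term has a path leading to it from the root.

Let U be the $\mathbb F_2$-vector space with basis vectors $e_{p,f}$, one for each path p and each function symbol or constant f. Define linear maps $A_p$ by $A_pe_{q,f}=e_{pq,f}$. Make U an algebra by setting

$$f^U(v_1,\dots,v_r)=e_{\varepsilon,f}+\sum_i A_{(f,i)}v_i ,$$

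where ε is the empty path. These operations are injective and have pairwise disjoint ranges.

If a variable x occurs properly in a term t, then x = t has no solution in U. To see this, let f be the root symbol of t and p a path to x. In a solution, $e_{\varepsilon,f}$ has coefficient 1 in the value of x, and $e_{pq,f}$ has the same coefficient as $e_{q,f}$ for every q. Thus every $e_{p^k,f}$ has coefficient 1. This is impossible, since vectors have finite support.

Consequently, each transformation step of the usual unification algorithm [MM] preserves solvability in U. Neither failure rule (symbol clash or occurs check) applies to a system solvable in U. So our system has no solution in U.

The map $\bar v\mapsto(s_j^U(\bar v)-t_j^U(\bar v))_{j\le m}$ is affine, and its image misses 0. Hence there are linear functionals $\lambda_j:U\to\mathbb F_2$ such that

$$\sum_j\lambda_j\big(s_j^U(\bar v)-t_j^U(\bar v)\big)=1\quad\text{for all }\bar v.\tag{1}$$

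Let K be the intersection of the kernels of the functionals $\lambda_jA_p$, where j ≤ m and p is the path of a subterm occurrence in $s_j$ or $t_j$. Then K has codimension at most ℓ. Choose a linear complement D of K, and let π: U → D be the projection along K. Make D an algebra by setting $f^D(\bar d)=\pi f^U(\bar d)$. It has at most $2^\ell$ elements.

We claim that if the term r occurs at path p in $s_j$ or $t_j$, then

$$\lambda_jA_p\,r^D(\bar d)=\lambda_jA_p\,r^U(\bar d)\quad\text{for all }\bar d\text{ in }D.$$

This is trivial for variables. For $r=f(r_1,\dots,r_k)$, we have $\lambda_jA_p\pi=\lambda_jA_p$, so the left side equals

$$\lambda_jA_pe_{\varepsilon,f}+\sum_i\lambda_jA_{p(f,i)}\,r_i^D(\bar d).$$

By the induction hypothesis for the $r_i$, this equals the right side.

Taking p = ε shows that (1) also holds when the terms are evaluated in D. So the system has no solution in D. ∎

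**Lemma 6.** An invalid positive sentence of size N fails in an algebra with at most $2^{2^{O(N)}}$ elements. Moreover, validity of positive sentences is in NP (Kozen [K]).

*Proof.* Put the sentence in prenex form. Replace each universal variable by a new function symbol applied to the preceding existential variables. The result is a sentence $\exists\bar x\,M$ of size $O(N^2)$, where M is positive and quantifier-free and has at most N equations. Its negation is the Skolem form of the negation of the original sentence. So the original fails in D iff $\exists\bar x\,M$ fails in some expansion of D.

Call a set of equations of M *sufficient* if M becomes true when they are set to true and the others to false. Since M is monotone, $\exists\bar x\,M$ holds in an algebra iff some sufficient set has a solution there.

If some sufficient set is unifiable, it has a solution in every algebra, and the sentence is valid.

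Otherwise, apply Lemma 5 to each of the at most $2^N$ sufficient sets and form the direct product of the resulting algebras. A solution in the product would project to a solution in each factor. So no sufficient set has a solution in the product, and the sentence fails there. The product has at most $2^{O(N^2)2^N}$ elements.

Thus validity can be certified by a sufficient unifiable set, and unifiability is decidable in polynomial time [PW]. ∎

**Proof of Theorem A(2) and the NEXPTIME upper bound.** Apply Lemma 6 to the sentence Φ of Lemma 4, which has size $N=2^{O(n^2)}$. This places provability in NEXPTIME. If φ ⊬ ψ, then Φ fails in an algebra D with $|D|\le\exp_3(O(n^2))$. Lemma 4 gives a countermodel with domain D and at most $n|D|^w+1\le\exp_3(O(n^2))$ states. ∎

## 6. Lower bounds

### 6.1 Encoding iterated definitions

A *chain* is a list $\Psi_1(\bar x_1),\dots,\Psi_m(\bar x_m)$ of classical formulas, with all free variables displayed. Each $\Psi_i$ is built using ∧, ∨, ∃ from equations and, if i > 1, from atoms $Q_{i-1}(\bar t)$. The arity of $Q_i$ is the length of $\bar x_i$.

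In an algebra D, let $Q_i^D$ be the relation defined by $\Psi_i$, successively for i = 1,…,m. The chain *holds in D* if every tuple belongs to $Q_m^D$.

Let $\Psi_i^*$ result from $\Psi_i$ by replacing each equation s = t with E(s,t), where E is a new predicate. Define sentences

$$\kappa_1=\forall y\,E(y,y),\qquad \kappa_{i+1}=\kappa_1\wedge\forall\bar x_i\big((\kappa_i\wedge\neg\Psi_i^*)\vee Q_i(\bar x_i)\big).$$

The *entailment of the chain* is $\kappa_m\Rightarrow\Psi_m^*$. Its size is linear in the size of the chain.

**Lemma 7.** If the chain holds in D, its entailment holds in every model with domain D. Otherwise its entailment fails in a one-state model with domain D. Hence, in both F and O, the entailment is provable iff the chain holds in all algebras.

*Proof.* Take any model with domain D. We show by induction on i that

$$\bar d\in Q_i^D\quad\text{implies}\quad[\![\kappa_i]\!]\subseteq[\![\Psi_i^*(\bar d)]\!].\tag{2}$$

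First, ⟦κᵢ⟧ ⊆ ⟦E(d,d)⟧ for every d. Next, suppose i > 1 and $\bar e\in Q_{i-1}^D$. The induction hypothesis gives $[\![\kappa_{i-1}\wedge\neg\Psi_{i-1}^*(\bar e)]\!]=\emptyset$. Instantiating the quantifiers in κᵢ at $\bar e$ then gives $[\![\kappa_i]\!]\subseteq[\![Q_{i-1}(\bar e)]\!]$.

So ⟦κᵢ⟧ is contained in the value of the translation of each true instance of an atom of Ψᵢ. This property is preserved by ∧, ∨ and ∃, which proves (2). The first assertion follows.

Now take the classical structure on D in which E is equality and each $Q_i$ is $Q_i^D$. Here $\Psi_i^*$ defines $Q_i^D$, so by induction every κᵢ is true. If the chain fails in D, its entailment fails in this structure.

The last assertion follows from soundness and Theorem A(2). ∎

### 6.2 Completion of Theorem C

**PSPACE-hardness.** Take a closed prenex quantified Boolean formula with variables $x_1,\dots,x_m$, quantified in this order, and with matrix in negation normal form. Let a and b be two further variables.

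Obtain $\Psi_1(a,b,x_1,\dots,x_m)$ from the matrix by replacing each literal $x_j$ with $x_j=b$ and each literal $\neg x_j$ with $x_j=a$. For 1 ≤ i ≤ m, with $\bar x=x_1,\dots,x_{m-i}$, put

$$\Psi_{i+1}(a,b,\bar x)=Q_i(a,b,\bar x,a)\circ Q_i(a,b,\bar x,b).$$

Here ∘ is ∧ if $x_{m-i+1}$ is universally quantified, and ∨ otherwise.

In any domain, $Q_{m+1}(a,b)$ holds when a = b. When a ≠ b, it holds iff the quantified Boolean formula is true. Lemma 7 therefore gives a polynomial reduction that uses no function symbols.

**NEXPTIME-hardness.** We use the following NEXPTIME-complete problem and the quadtree encoding of Dantsin and Voronkov (see [DEGV]). The input consists of a finite set of tiles, horizontal and vertical compatibility relations, a tile $t_0$, and m ≥ 1 in unary. The question is whether the $2^m\times2^m$ square can be tiled with $t_0$ in its top left corner.

Take the tiles as constants, and add a 4-ary function symbol [·,·,·,·]. A square is coded recursively by listing its quadrants in reading order.

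Let Ψ₁(z) be the disjunction of the equations z = [a,b,c,d] over all correctly tiled 2×2 squares. We may assume there is one, since otherwise the answer is no. Write $B_{jk}=[x_{j,k},x_{j,k+1},x_{j+1,k},x_{j+1,k+1}]$. For 1 ≤ i < m, put

$$\Psi_{i+1}(z)=\exists x_{1,1}\dots x_{4,4}\Big(z=[B_{11},B_{13},B_{31},B_{33}]\wedge\bigwedge_{1\le j,k\le3}Q_i(B_{jk})\Big).$$

In the algebra of closed terms, $Q_i$ consists exactly of the codes of correctly tiled $2^i\times2^i$ squares. This follows by induction, since any two adjacent cells lie together in one of the nine overlapping subsquares $B_{jk}$.

Put $t_{i+1}=[t_i,y_i,y_i',y_i'']$ with fresh variables, and let $\Psi_{m+1}$ be the existential closure of $Q_m(t_m)$. The chain holds in the algebra of closed terms iff the tiling exists. That algebra maps homomorphically into every algebra, and homomorphisms preserve each $Q_i$. So the chain holds in all algebras iff the tiling exists. Apply Lemma 7.

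**Axioms.** Let T consist of Horn rules $B_1\wedge\dots\wedge B_k\Rightarrow H$ with k ≥ 1. Let φ be a conjunction of ground atoms and ψ a ground atom. Then φ ⊢ ψ iff ψ belongs to the least Herbrand model. Indeed, forward chaining can be carried out in F, and the least Herbrand model is a one-state model of T.

This problem is undecidable with function symbols and EXPTIME-hard for Datalog [DEGV]. In Datalog, constants can be removed from the rules using new unary predicates and facts. The constants in φ and ψ can then be treated as free variables, so the language is relational. This completes Theorem C. ∎

### 6.3 Proof of Theorem B

**Part 1.** Let δ(x,y) = S(x,y)∧¬S(y,x). With indices in {1,…,w} and empty conjunctions and disjunctions omitted, put

$$A(\bar x)=\bigwedge_iP(x_i)\wedge\bigwedge_{i<j}\delta(x_i,x_j),\qquad B(\bar y)=\bigvee_iP(y_i)\vee\bigvee_{i<j}\neg\delta(y_i,y_j).$$

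The entailment $\exists\bar xA\Rightarrow\forall\bar yB$ has width w. It fails classically on {1,…,2w}, with S the strict order and P = {1,…,w}. So it is unprovable.

Now take a model with fewer than 2w individuals, and any w-tuples $\bar d,\bar e$. Two of their 2w entries coincide.

- If both are in $\bar d$, then $[\![A(\bar d)]\!]=\emptyset$.
- If both are in $\bar e$, then $[\![B(\bar e)]\!]=X$.
- If $d_i=e_j$, then $[\![A(\bar d)]\!]\subseteq[\![P(d_i)]\!]\subseteq[\![B(\bar e)]\!]$.

In every case $[\![A(\bar d)]\!]\subseteq[\![B(\bar e)]\!]$, so the entailment holds.

**Part 2.** For r ≥ 1 and m ≥ 2, put

$$\Lambda(\bar x,\bar z)=\bigwedge_{i\le r}\ \bigwedge_{1\le j<k\le m}\big(P_{ijk}(x_i,z_j)\wedge\neg P_{ijk}(z_k,x_i)\big).$$

Consider $\forall x_1\dots x_r\,(q\vee\Lambda)\Rightarrow q$, where q is a propositional letter. It has width r+m and size $O(rm^2)$.

We first give an O-countermodel. Take D = {1,…,m} and assign j to $z_j$. Let Ω be the set of all truth assignments to the atoms $P_{ijk}(d,e)$. Let X = Ω ∪ {s,s′}, with two new states. Relate each state to itself, and relate each of s and s′ in both directions to every member of Ω.

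Then ¬{s} = {s′}, ¬{s′} = {s}, and ¬A = Ω∖A for every nonempty A ⊆ Ω. So {s} and the nonempty proper subsets of Ω are propositions. Interpret q as {s}, and each $P_{ijk}(d,e)$ as the set of assignments making it true.

The literals of $\Lambda(\bar d,1,\dots,m)$ have distinct atoms, so its value is a nonempty subset A of Ω. Every state is open to a member of {s}∪A, so c({s}∪A) = X. The antecedent therefore has value X, and the entailment fails. Hence it is unprovable in both logics.

Now take any countermodel, with the entailment failing when $\bar z$ has value $\bar e$. Every $[\![\Lambda(\bar d,\bar e)]\!]$ is nonempty, since otherwise the value of the antecedent would be contained in ⟦q⟧.

For each map a: {1,…,r} → {1,…,m}, put $A_a=[\![\Lambda(e_{a(1)},\dots,e_{a(r)},\bar e)]\!]$. If a(i) = j < k = b(i), then

$$A_a\subseteq\neg[\![P_{ijk}(e_k,e_j)]\!]\quad\text{and}\quad A_b\subseteq[\![P_{ijk}(e_k,e_j)]\!].$$

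So the $m^r$ sets $A_a$ are nonempty and pairwise disjoint. For large w, take m = ⌈w/log₂w⌉ and r = w−m. Then $m^r=w^{(1-o(1))w}$.

**Part 3.** Consider the following chain of size O(m):

$$\begin{aligned}
\Psi_1(x,z)&=\exists y\,\big(z=f(x,y)\vee z=f(y,x)\big),\\
\Psi_{i+1}(x,z)&=\exists y\,\big(Q_i(x,y)\wedge Q_i(y,z)\big)\qquad(1\le i\le m),\\
\Psi_{m+2}&=\exists x\exists z\,\big(Q_{m+1}(x,z)\wedge Q_{m+1}(z,x)\big).
\end{aligned}$$

In Tm, $Q_{m+1}(x,z)$ implies that x is a proper subterm of z. So the chain fails there, and its entailment is unprovable.

Suppose a countermodel has finite domain D. By Lemma 7, the chain fails in D. Thus the relation $S=Q_{m+1}^D$ is asymmetric. This relation says that there is a $Q_1^D$-walk of length $2^m$.

Put $k=2^{2^m}$. Every nonempty set of at most k elements has a common S-successor. To find one, place the elements, with repetitions, at the leaves of the complete binary f-term of depth $2^m$, and evaluate the term.

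We finish with the halving argument used for Schütte's problem [Er]. Put D₀ = D. Suppose i < k and $D_i$ is the nonempty set of common S-successors of $d_1,\dots,d_i$. By asymmetry, S has fewer than $|D_i|^2/2$ pairs within $D_i$. So some $d_{i+1}\in D_i$ has fewer than $|D_i|/2$ successors in $D_i$. Hence $0<|D_{i+1}|<|D_i|/2$. After k steps we obtain $|D|>2^k=\exp_3(m)$.

**Part 4.** Take a unary function symbol f and a constant a. Let

$$T=\{\,E(fx,fy)\Rightarrow E(x,y),\quad E(fx,a)\Rightarrow q\,\}.$$

The entailment ∀x E(x,x) ⇒ q fails in the classical model of T on ℕ in which E is equality, f is successor, a is 0 and q is false. So it is unprovable from T.

In a model of T with finite domain, $f^ia=f^ja$ for some i > j. Then

$$[\![\forall x\,E(x,x)]\!]\subseteq[\![E(f^ia,f^ja)]\!]\subseteq[\![E(f^{i-j}a,a)]\!]\subseteq[\![q]\!],$$

so the entailment holds. ∎
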